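\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainA}{Theorem~\ref{thm:main}}
\newtheorem*{mainB}{Theorem~\ref{thm:two}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}[1]{\textit{#1\/}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\N}{\mathbb{N}}

\newcommand{\statementA}{%
Fix $\epsilon>0$. There is a choice dictionary that accepts arbitrary
parameters $n,c,t\in\N$, is initialized in constant time, needs $O(t)$ time
for \op{color}, \op{setcolor}, \op{choice} and each step of a robust
iteration, and is stored in
\[
n\log c+O\Bigl(cn\Bigl(\frac{\epsilon c^2(\log c)\,t}{\log(n+1)}\Bigr)^{t}
+c\log c+n^\epsilon\Bigr)\quad\text{bits.}
\]}
\newcommand{\statementB}{%
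There is a 2-color choice dictionary that accepts arbitrary parameters
$n,t\in\N$, is initialized in constant time, needs $O(t)$ time for
\op{color}, \op{setcolor}, \op{choice} and each step of a robust iteration,
and is stored in $n+O(n(t/w)^t+\log(n+1))$ bits.}

\title{Succinct Choice Dictionaries, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{choice dictionary} maintains a coloring of $\{1,\ldots,n\}$ with $c$
colors, produces an element of a given color on request, and can enumerate a
color class while the coloring changes. Hagerup and Kammer proved a tradeoff
between time and space for this data type, with constant-time initialization
and robust iteration. For fixed $c$ and $t$ it yields constant-time operations
with $n\log_2 c+O(n/(\log n)^t)$ bits. We give a short, self-contained proof
of their tradeoff for all values of the parameters. One fixed-length encoding
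of a tree stores the colors, guides searches and makes it unnecessary to clear
the memory. An update decodes one path and encodes it again. The proof also
improves the dependence on~$c$. A second short argument gives their bound of
$n+O(n(t/w)^t+\log n)$ bits for two colors, $O(t)$ time and word length~$w$.
\end{abstract}

\section{Introduction}

An array of $n$ values from a set of size $c$ cannot be stored in fewer than
$n\log c$ bits (all logarithms are binary). What a data structure spends in
excess of this is its \emph{redundancy}. We are interested in keeping the
redundancy small when the array must be updated and searched for occurrences
of given values. The relevant data type was defined by Hagerup and
Kammer~\cite{HK}, who applied it to space-efficient graph algorithms.

\begin{definition}
A \emph{choice dictionary} with parameters $n,c\in\N=\{1,2,\ldots\}$ assigns
a \emph{color} in $\{0,\ldots,c-1\}$, at first~0, to every element of
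$U=\{1,\ldots,n\}$. With $S_j$ the set of elements of color~$j$, its
operations are:
\begin{description}
\item[\normalfont$\op{color}(\ell)$, $\op{setcolor}(j,\ell)$:]
Report the color of $\ell$, and change it to $j$, respectively.
\item[\normalfont$\op{choice}(j)$:]
Reports some element of $S_j$, or 0 if there is none.
\item[\normalfont$\op{init}(j)$, $\op{more}(j)$, $\op{next}(j)$:]
Begin an iteration over $S_j$, tell whether it has a further element to
offer, and report that element (0 if there is none), respectively.
\end{description}
\end{definition}

One iteration per color may be in progress at any time, interleaved with the
other operations. An iteration over $S_j$ is \emph{robust} if it reports only
current members of $S_j$, reports no element twice, and does not end before
reporting every element that has been in $S_j$ since its start. With $c=2$ we
obtain a set $S_1$ under insertion, deletion, membership queries and
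\op{choice}.

We work in the model of~\cite{HK}. This is a word RAM whose word length
$w\ge\log n$ suffices to address the memory in use, with constant-time
addition, subtraction, multiplication, integer division, shifts and bitwise
Boolean operations, and with access to an integer of order $\sqrt w$.
Parameters have $O(w)$ bits. Exponentiation is not an instruction, no tables
are supplied, and the initial memory contents are arbitrary. All bounds hold
in the worst case. Space bounds do not count $O(w)$ bits used only while an
operation runs.

Our aim is a simple proof of the main theorem of Hagerup and
Kammer~\cite[Theorem~7.9]{HK}. Their statement differs from the following one
only in having the larger term $c^{3c}n^\epsilon$ in place of
$c\log c+n^\epsilon$.

\begin{mainA}\statementA\end{mainA}

The original proof rests on the fact that a block of elements in which some
color is missing can be compressed. Search information is hidden in the freed
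bits by means of a system of \emph{light paths} in a tree, and an extensive
case analysis repairs this system after an update. Underneath lies the
nonbinary array of Dodis, P\u{a}tra\c{s}cu and Thorup~\cite{DPT}. To achieve
constant-time initialization, both that array and the dictionary as a whole
start out as temporary structures whose contents are later transferred by
background processes.

The proof given here uses none of these components. Every node of a tree
passes to its parent a short \emph{name} that reveals which colors occur below
the node. The tuples of names that a node can receive from its children are
numbered, separately for each set of colors. The node stores the low-order
bits of the number, and its name consists of the set of colors and the
high-order bits. A telescoping sum shows that almost no space is lost. A
node's name and its stored bits determine the names of its children, so we can
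search from the root. The number of stored bits depends only on the height of
the node, so an update just overwrites them along one path. Finally, a node
with only color~0 below it is described completely by its name, so its bits
need not be initialized. As a by-product, the bound on the redundancy becomes
independent of $c$ in a range that extends to $c=(\log n)^{3/4}$
(Lemma~\ref{lem:fast}), whereas the bound of~\cite{HK} is $\Omega(cn)$ once
$c\ge\sqrt{\log(n+1)/\epsilon}$.

The encoding is an instance of P\u{a}tra\c{s}cu's spill-over
representation~\cite{Pat}. The closest earlier form is the static one
described by Yu~\cite[Section~3.3]{Yu}, in which bit strings are grouped by
their sums and the groups are padded so that the high-order bits of a code
reveal the sum. Li, Liang, Yu and Zhou~\cite{LLYZ} made the variable-length
form dynamic, at the price of elaborate memory management. What we add is the
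observation that the fixed-length form, with sets of colors in place of sums,
takes care of storage, search, update and initialization all at once. The
term \emph{spectrum} and the idea of handing out codes in order of first use
are taken from~\cite{HK}. No result of any of these papers is used as a black
box.

Later choice dictionaries, built on the in-place chains of Katoh and
Goto~\cite{KG}, have smaller redundancy but do not imply
Theorem~\ref{thm:main}. Hagerup~\cite{Hag17,Hag18} achieves constant time with
$n+1$ bits for a single set and with $n\log c+n^\epsilon$ bits for
constant~$c$, but without robust iteration. Kammer and Sajenko~\cite{KS}
require $c$ to be a power of~2. The dictionary of~\cite{Hag19} has redundancy
$O((\log n)^2)$, but its time bounds are amortized and it may report an
element twice. We know of no earlier proof of the theorem other than the
original one.

For two colors, Hagerup and Kammer also give a bound that benefits from long
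words. It is the bound announced in their abstract, and we prove it as well.

\begin{mainB}\statementB\end{mainB}

This is the case $c=2$ of \cite[Theorem~7.6]{HK}; we do not treat the
dependence on $w$ for larger powers of~2. Here we retain the idea behind the
light paths, but express it through two mutually inverse local steps, which
removes the case analysis.

Sections \ref{sec:prelim}--\ref{sec:main} prove Theorem~\ref{thm:main}.
Section~\ref{sec:two}, which relies only on Sections \ref{sec:prelim}
and~\ref{sec:lists}, proves Theorem~\ref{thm:two}. No effort is made to keep
constants small.

\section{Preliminaries}
\label{sec:prelim}

From now on we take $U=\{0,\ldots,n-1\}$ and write $\bot$ for ``no element''.
We assume $c\ge2$, since a counter is all that is needed for $c=1$. Let
$L=\ceil{\log(n+1)}$, so that $n<2^L\le2n$ and $L\le w+1$.

Integers of $O(w)$ bits can be operated on in constant time, and they can be
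stored at arbitrary bit positions. The highest 1-bit of such an integer $x$
can be found in constant time by the method of Fredman and Willard~\cite{FW},
whose masks are sums of geometric series and so are obtained by division. The
lowest 1-bit of $x$ is the highest 1-bit of $x\text{ xor }(x-1)$.

Each of our structures begins with its parameters in a self-delimiting
code~\cite{Eli} of $O(\log(cn))$ bits, followed by a constant number of
arrays. If a structure needs a \emph{set-up} whose running time is within the
time bound for one operation, then it can be initialized in constant time: The
initialization writes only the parameters and a flag, and the first operation
carries out the set-up.

We use two well-known devices. The first is from \cite[Exercise~2.12]{AHU},
and we call it a \emph{lazy array}.

\begin{lemma}
\label{lem:lazy}
Suppose that $b+\log N=O(w)$. An array of $N$ entries of $b\ge1$ bits, with
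default values computable from their indices in constant time, can be
initialized, read and written in constant time using $O(N(b+\log N))$ bits.
\end{lemma}

\begin{proof}
Keep a stack of the distinct indices written so far, and store with each
written entry its position in the stack. Entry $i$ has been written exactly if
the position stored with it lies within the stack and holds~$i$. Otherwise a
read returns the default value.
\end{proof}

The second is an identity from the theory of arithmetic terms~\cite{Mar,Maz}.

\begin{lemma}
\label{lem:power}
Given $K,d,f\in\N$ with $K<2^f$ and $d^2f=O(w)$, we can compute $K^d$ in
constant time.
\end{lemma}

\begin{proof}
Let $s=df+1$. Then $K^d<2^s-K$ and $2^s\equiv K\pmod{2^s-K}$. Hence
$K^d=2^{sd}\bmod(2^s-K)$, and $2^{sd}$ has $O(w)$ bits.
\end{proof}

\section{Lists of Segments}
\label{sec:lists}

In this section we reduce \op{choice} and robust iteration to searching within
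intervals. Suppose that $U$ is partitioned into intervals $U_1,\ldots,U_q$,
called \emph{segments}, such that the endpoints of a given segment and the
segment of a given element can be computed in constant time. A
\emph{segmented array} maintains a coloring of $U$, at first all~0, under
\op{color}, \op{setcolor} and the following operation:
\begin{description}
\item[\normalfont$\op{find}(j,\ell)$:]
Reports the smallest $\ell'\ge\ell$ that has color $j$ and lies in the same
segment as~$\ell$. The result is $\bot$ if there is no such $\ell'$ or if
$\ell=\bot$.
\end{description}
The reduction uses a linked list with a moving cursor (cf.~\cite{HagBFS}). As
in \cite[Theorem~5.2]{HK}, newcomers are placed where the iteration has
already been.

\begin{lemma}
\label{lem:lists}
A segmented array with $q$ segments and operation time $O(T)$ can be extended
to a choice dictionary with robust iteration and operation time $O(T)$. The
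extension is initialized in constant time and takes $O(cq\log(cn))$ bits.
\end{lemma}

\begin{proof}
For every color $j$ keep the indices of the segments that meet $S_j$ in a
circular doubly linked list with header~0. The links are stored in a lazy
array indexed by pairs $(j,i)$. Their default values are $(i\pm1)\bmod(q+1)$
for $j=0$ and 0 for $j>0$, which describes the initial coloring. Let
$\op{after}_j(i)$ be the first element of the segment that follows $i$ in
list~$j$, or $\bot$ if the header follows~$i$. Then $\op{choice}(j)$ is
$\op{find}(j,\op{after}_j(0))$.

Order the elements of the segments in list $j$ first by the position of their
segment in the list and then by value. The \emph{cursor} of $j$, kept in a
lazy array with default $\bot$, is one of these elements or~$\bot$. The
elements from the cursor onward are \emph{pending}; none is pending if the
cursor is~$\bot$. The operation $\op{init}(j)$ sets the cursor to
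$\op{after}_j(0)$. Every listed segment meets $S_j$. Therefore, if the cursor
is $\ell\in U_i$, the first pending element of color $j$ is
$\op{find}(j,\ell)$ or, if that is $\bot$, $\op{find}(j,\op{after}_j(i))$. The
operation $\op{more}(j)$ tells whether this element exists. The operation
$\op{next}(j)$ reports it and moves the cursor just past it (to $\bot$ if the
element does not exist or nothing follows it).

A call of \op{setcolor} affects one segment $U_i$ and at most two colors. For
each such color $j$, use \op{find} before and after the change to see whether
$U_i$ meets~$S_j$. If it begins to do so, insert $i$ at the front of list~$j$.
If it ceases to do so, first move the cursor to $\op{after}_j(i)$ in case it
lies in $U_i$, and then unlink~$i$.

At the start of an iteration all of $S_j$ is pending. From then on no element
becomes pending, because insertions take place at the front. A reported
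element has color $j$ and ceases to be pending, and any other element ceases
to be pending only at a time when its color is not~$j$. The iteration ends
only when no pending element has color~$j$. Thus it is robust.
\end{proof}

A first application covers the parameters for which Theorem~\ref{thm:main}
allows a large redundancy.

\begin{lemma}
\label{lem:wasteful}
There is a choice dictionary with robust iteration that uses $O(cn+c\log c)$
bits and needs constant time for the initialization and for every operation.
\end{lemma}

\begin{proof}
Take segments of $b=\ceil{\log(cn)}$ elements, the last one possibly shorter.
For each color $j$ and each segment $U_i$ keep the bit vector of $S_j\cap U_i$
in a lazy array, so that \op{find} amounts to a shift and a search for the
lowest 1-bit. In addition, \op{setcolor} records colors in an uninitialized
array of $n\ceil{\log c}$ bits, which \op{color} consults only for elements
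outside~$S_0$. With Lemma~\ref{lem:lists}, the total is
$O(c\ceil{n/b}b)=O(cn+c\log c)$ bits.
\end{proof}

\section{Trees of Names}
\label{sec:trees}

This section contains the main construction. It has two parameters, a degree
$d\ge2$ that is a power of~2 and a height $H\ge1$. Put
\[
B=d^H,\qquad r=c+\log B,\qquad f=2r,
\]
and assume throughout the section that
\begin{equation}
\label{eq:fit}
d^2f=O(L).
\end{equation}
In particular, $c$, $H$ and $df$ are $O(L)$. Let $K_0=c$ and, for
$h=1,\ldots,H$,
\[
N_h=K_{h-1}^d,\qquad
m_h=\max\{0,\floor{\log N_h}-r\},\qquad
K_h=\begin{cases}
N_h&\text{if }m_h=0,\\
\floor{N_h/2^{m_h}}+2^c&\text{if }m_h>0.
\end{cases}
\]
Informally, a node of height $h$ is in one of at most $N_h$ states, stores
$m_h$ bits and passes one of at most $K_h$ names to its parent. We always have
$N_h/2^{m_h}<2^{r+1}$. Since $r>c\ge2$, it follows that $K_h<2^f$,
$N_h<2^{df}$ and $m_h<df$. By Lemma~\ref{lem:power}, all of these numbers can
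be computed in $O(H)$ time.

\subsection{The Encoding}

A \emph{name} is a pair $(\sigma,p)$ of a nonempty set $\sigma$ of colors, its
\emph{spectrum}, and an integer $p\ge0$. The names of height 0 are the $c$
pairs $(\{j\},0)$. For $h=1,\ldots,H$, a \emph{state} of height $h$ is a
$d$-tuple of names of height $h-1$, and its spectrum is the union of their
spectra.

States are given \emph{numbers}, possibly only as the need arises. We require
that a number never change and that, for each height and spectrum, the states
numbered so far carry distinct consecutive numbers starting at~0. A state of
height $h$ with spectrum $\sigma$ and number $i$ has
\[
\text{the \emph{name} }(\sigma,\floor{i/2^{m_h}})
\qquad\text{and the \emph{remainder} }i\bmod 2^{m_h}.
\]
The names of height $h$ are, by definition, the names of the numbered states
of height~$h$.

At every height, the \emph{blank} state, which consists of $d$ copies of
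$(\{0\},0)$, has the number 0 from the outset. By induction on the height, it
is the only state with spectrum $\{0\}$, and $(\{0\},0)$ is the only name with
that spectrum. For $\sigma\ne\{0\}$ the numbers are administered by a
\emph{codebook}, a data structure with two constant-time operations:
\begin{description}
\item[\normalfont$\op{encode}(h,\sigma,s)$]
($s$ is a state of height $h$ with spectrum $\sigma$):
Reports the number of~$s$, first assigning one if necessary.
\item[\normalfont$\op{decode}(h,\sigma,i)$]
(some state of height $h$ with spectrum $\sigma$ has the number $i$):
Reports that state.
\end{description}

\begin{lemma}
\label{lem:count}
At all times there are at most $N_h$ states and at most $K_h$ names of
height~$h$, and every name fits in $f$ bits. Moreover,
\[
\sum_{h=1}^H\ceil{n/d^h}\,m_h\le n\log c+2n/B+Hdf.
\]
\end{lemma}

\begin{proof}
There are $K_0$ names of height~0. If there are at most $K_{h-1}$ names of
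height $h-1$, there are at most $N_h$ states of height~$h$. Let $a_\sigma$ of
them be numbered and have spectrum~$\sigma$. Then there are
$\sum_\sigma\ceil{a_\sigma/2^{m_h}}$ names of height~$h$. This is at most
$N_h$ and at most $\floor{N_h/2^{m_h}}+2^c$, hence at most~$K_h$. Each such
name $(\sigma,p)$ has $p<N_h/2^{m_h}<2^{r+1}$ and therefore fits in
$c+r+1\le f$ bits.

If $m_h>0$, then $2^{m_h}\le N_h/2^r$ and so
\[
2^{m_h}K_h\le N_h+2^{c+m_h}\le N_h(1+2^{c-r})=K_{h-1}^d(1+1/B).
\]
The inequality between the outer terms also holds if $m_h=0$. Taking
logarithms and dividing by $d^h$ gives
\[
\frac{m_h}{d^h}\le\frac{\log K_{h-1}}{d^{h-1}}-\frac{\log K_h}{d^h}
+\frac{2}{Bd^h}.
\]
Summing over $h$ yields $\sum_h m_h/d^h\le\log c+2/B$. The ceilings contribute
at most $\sum_h m_h\le Hdf$.
\end{proof}

\subsection{The Operations}

\begin{lemma}
\label{lem:tree}
Given a codebook, there is a choice dictionary with robust iteration that
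needs $O(H)$ time for its set-up and for every operation and uses
$n\log c+O(cnL/B+L^2)$ bits in addition to the codebook.
\end{lemma}

\begin{proof}
We build a segmented array. Let $q=\ceil{n/B}$ and view $0,\ldots,qB-1$, from
left to right, as the leaves of $q$ complete $d$-ary trees of height~$H$. The
elements of $U$ in one tree form a segment. Leaves outside $U$ are
\emph{dummies} and keep color 0 forever. A leaf of color $j$ has the name
$(\{j\},0)$. The state of an inner node is the tuple of the names of its
children, and its name and remainder are those of its state; we ensure that
this state always has a number. Thus the spectrum of a node is the set of
colors of the leaves below it.

The names of the roots are kept in a lazy array with default $(\{0\},0)$. For
$h=1,\ldots,H$, each of the first $\ceil{n/d^h}$ nodes of height $h$ owns a
\emph{slot} of $m_h$ bits. The other inner nodes have only dummies below them
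and so have spectrum~$\{0\}$. The slots are packed without gaps, level by
level. The set-up computes and stores the numbers $m_h$ and the position at
which each level begins. The storage invariant is:
\begin{quote}
Every inner node whose spectrum is not $\{0\}$ has its remainder in its slot.
\end{quote}
At first all inner nodes are blank, so the invariant holds whatever the slots
contain.

From the name $(\sigma,p)$ of a node of height $h\ge1$ we obtain its state in
constant time. If $\sigma=\{0\}$, the state is blank. Otherwise it is
$\op{decode}(h,\sigma,2^{m_h}p+x)$, where $x$ is the content of the node's
slot. We can therefore descend from a root in constant time per level. A state
is represented by $d$ fields of $f$ bits, each holding a name with the bit
vector of its spectrum in the $c$ lowest bits. A conjunction with the mask
$2^j(2^{df}-1)/(2^f-1)$ marks the children whose spectra contain~$j$; call
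them \emph{$j$-children}. Hence we can test in constant time whether there is
a $j$-child, or one to the right of a given child, and locate the leftmost
such child.

Each of the three operations begins by descending to the leaf $\ell$ and
remembering the names and states on the path. This answers
$\op{color}(\ell)$.

For $\op{find}(j,\ell)$, return $\ell$ if it has color~$j$. Otherwise take the
lowest node on the path that has a $j$-child to the right of the path, go to
the leftmost such child, and follow leftmost $j$-children down to a leaf.
Return that leaf. If there is no such node, or if the leaf is a dummy,
return~$\bot$.

For $\op{setcolor}(j,\ell)$, let $j_0$ be the old color of $\ell$, give $\ell$
the name $(\{j\},0)$ and go back up the path. At each node, put the new name
of the child into the remembered state. The spectrum can change only with
respect to $j$ and $j_0$, so two mask tests yield the new spectrum~$\sigma$.
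If $\sigma=\{0\}$, the new name is $(\{0\},0)$. Otherwise call \op{encode},
derive the new name and remainder, and write the remainder to the slot.
Finally store the new name of the root. No node off the path changes its
state, and numbers never change, so the invariant is preserved.

Each operation takes $O(H)$ time. By Lemma~\ref{lem:count} the slots occupy
$n\log c+O(n/B+L^2)$ bits. The root names take $O(qL)$ bits. The data computed
in the set-up and room for one path take $O(L^2)$ bits. Lemma~\ref{lem:lists}
adds $O(cqL)=O(cnL/B+L^2)$ bits.
\end{proof}

\subsection{Two Codebooks}

When states are short, we number them in order of first appearance.

\begin{lemma}
\label{lem:table}
There is a codebook that is initialized in constant time and uses
$O(L^2\cdot4^{df})$ bits.
\end{lemma}

\begin{proof}
Use three lazy arrays: $C[h,\sigma]$ with default 0, and $E[h,s]$ and
$D[h,\sigma,i]$ with default~$\bot$. If $\op{encode}(h,\sigma,s)$ finds that
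$E[h,s]=\bot$, it executes
\[
i:=C[h,\sigma];\qquad C[h,\sigma]:=i+1;\qquad E[h,s]:=i;\qquad
D[h,\sigma,i]:=s.
\]
In any case it returns $E[h,s]$. The call $\op{decode}(h,\sigma,i)$ returns
$D[h,\sigma,i]$. By Lemma~\ref{lem:count}, each of $\sigma$, $s$ and $i$ fits
in $df$ bits. So each array has at most $H\cdot4^{df}$ entries of $O(L)$ bits.
\end{proof}

When there are few colors and the tree is binary, we can compute the numbers
instead.

\begin{lemma}
\label{lem:arith}
If $d=2$ and $c$ is bounded by a constant, there is a codebook that is set up
in $O(H)$ time and uses $O(L^2)$ bits.
\end{lemma}

\begin{proof}
We number all states. Those of a given height and spectrum have the form
$((\alpha,p),(\alpha',p'))$ and are taken in the lexicographic order of
$(\alpha,\alpha',p,p')$. The names of height $h$ with spectrum $\sigma$ are
then the pairs $(\sigma,p)$ with $0\le p<P_h(\sigma)$, where $P_0(\sigma)$ is 1
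if $|\sigma|=1$ and 0 otherwise, and
\[
P_h(\sigma)=\Bigl\lceil2^{-m_h}\sum_{\alpha\cup\alpha'=\sigma}
P_{h-1}(\alpha)P_{h-1}(\alpha')\Bigr\rceil .
\]
The sum has at most $4^c=O(1)$ terms. The set-up tabulates these $O(H)$
integers of $O(L)$ bits. The number of $((\alpha,p),(\alpha',p'))$ is
$pP_{h-1}(\alpha')+p'$ plus the terms of the sum that precede the term of
$(\alpha,\alpha')$. To decode a number, subtract the terms from it in order,
stopping at the first term that exceeds what is left. That term identifies
$(\alpha,\alpha')$, and a division with remainder by $P_{h-1}(\alpha')$ yields
$p$ and~$p'$.
\end{proof}

\section{Choice Dictionaries for Any Number of Colors}
\label{sec:main}

It remains to choose $d$ and $H$.

\begin{lemma}
\label{lem:fast}
Fix $\epsilon$ with $1/\epsilon\in\N$ and let $\beta=(\epsilon/1040)^8$. For
$t\le\beta L$ and $c\le L^{3/4}$ there is a choice dictionary with robust
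iteration that is initialized in constant time, needs $O(t)$ time per
operation and uses $n\log c+O(n(t/L)^{2t}+n^\epsilon)$ bits.
\end{lemma}

\begin{proof}
Let $y=L/t\ge1/\beta$, let $d$ be the largest power of 2 with $d^8\le y$, and
let $H=64t$. Then $d\ge y^{1/8}/2\ge520/\epsilon$ and $y\le(2d)^8\le d^{16}$.
Condition~\eqref{eq:fit} holds because
\[
d^2f=2d^2c+128\,t\,d^2\log d\le2L^{1/4}L^{3/4}+128\,ty=130L.
\]
It also follows that $df\le130L/d\le\epsilon L/4$. Thus the codebook of
Lemma~\ref{lem:table} takes $O(L^2n^{\epsilon/2})=O(n^\epsilon)$ bits. Since
$y^t\ge2^{t-1}y\ge ty=L$, we have $B=d^{64t}\ge y^{4t}\ge L^2y^{2t}$ and
therefore $cnL/B\le n(t/L)^{2t}$. Now apply Lemma~\ref{lem:tree}, leaving the
set-up to the first operation.
\end{proof}

\begin{theorem}
\label{thm:main}
\statementA
\end{theorem}

\begin{proof}
Decreasing $\epsilon$ only strengthens the claim, so assume that
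$1/\epsilon\in\N$ and take $\beta$ from Lemma~\ref{lem:fast}. The
initialization determines which of three cases applies.

\emph{Case 1: $\epsilon c^2t\ge L$.}
The first term of the permitted redundancy is at least $cn$, and
Lemma~\ref{lem:wasteful} suffices.

\emph{Case 2: $\epsilon c^2t<L$ and $t\le\beta L$.}
Here $L\ge1/\beta\ge1/\epsilon^2$, so $c^2<L/\epsilon\le L^{3/2}$ and
Lemma~\ref{lem:fast} applies. Its bound is good enough because
\[
(t/L)^2\le\beta t/L\le\epsilon c^2(\log c)\,t/\log(n+1).
\]

\emph{Case 3: $\epsilon c^2t<L$ and $t>\beta L$.}
Now $c^2<1/(\epsilon\beta)$, a constant. Take $d=2$ and $H=L$. Then $B>n$, and
\eqref{eq:fit} holds since $d^2f=8(c+L)$. Lemmas \ref{lem:tree}
and~\ref{lem:arith} give a dictionary of $n\log c+O(L^2)$ bits whose
operations take $O(L)=O(t)$ time. So does its set-up, which is left to the
first operation.
\end{proof}

\section{Two-Color Choice Dictionaries for Long Words}
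\label{sec:two}

Tables of moderate size cannot exploit a word length far above $\log n$. For
two colors, however, no tables are needed. If a block of elements is known to
have a single given color, its memory cell is free. Following~\cite{HK}, we
move such a cell to a place where a search can find it and store search
information in it. Instead of repairing the resulting arrangement after an
update, every operation undoes it along one path and then builds it again.

\begin{theorem}
\label{thm:two}
\statementB
\end{theorem}

\begin{proof}
Let $H=\min\{t,L\}$, let $d$ be the smallest power of 2 with
$d\ge\max\{2,w/H\}$, and let $b=3dH$. Since $H\le2w$, we have
$3w\le b\le12w$, and $d^H\le2^b$ has $O(w)$ bits. Only $n$ and $H$ are stored;
the other parameters are recomputed when needed.

We again build a segmented array. Cut $U$ into $\floor{n/b}$ \emph{blocks} of
$b$ consecutive elements, and give each block a \emph{cell} of $b$ bits,
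divided into fields $1,\ldots,H$ of $3d$ bits each. The elements left over, if
any, form a segment of their own, stored as a bit vector that is cleared
during the initialization. The blocks are grouped into segments of $d^H$
blocks, the last one possibly shorter. The blocks of a segment are the leaves
of a $d$-ary tree of height~$H$. In the last tree, nodes with no block below
them are omitted; the number of children of a node is found by a division.

The \emph{kind} of a block is 0 or 1 if all its elements have that color, and
$*$ otherwise. The \emph{type} of a node is the set of kinds of the leaves
below it, coded in 3 bits. The \emph{vector} of an inner node lists the types
of its children and fits in a field. A node is \emph{uniform} if its type has
one element, and \emph{roomy} if its type is not $\{*\}$. A node that is not
uniform is roomy, and a roomy inner node has a roomy child. Write $A_u$ for
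the cell of the leftmost leaf below~$u$. For an inner node $u$ of height $h$
define two steps, in which $v$ denotes the leftmost roomy child of~$u$:
\begin{description}
\item[\normalfont$\op{close}(u)$] (the vector of $u$ is known):
If $u$ is uniform, do nothing. Otherwise exchange the contents of $A_u$ and
$A_v$, and write the vector to field $h$ of~$A_u$.
\item[\normalfont$\op{open}(u)$] (the type of $u$ is known):
If $u$ is uniform, its vector consists of copies of its type. Otherwise read
the vector from field $h$ of $A_u$, determine $v$, and exchange the contents
of $A_u$ and~$A_v$.
\end{description}
Using shifts of the mask $(8^d-1)/7$, we can derive a type from a vector and
locate the leftmost child whose type meets a given set in constant time. So
both steps take constant time.

An \emph{image} of a node is a content of the cells below it, defined as
follows. The image of a leaf of kind $*$ is its bit vector of colors. Any
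content is an image of a leaf of kind 0 or~1. An image of an inner node $u$ is
anything obtained by applying $\op{close}(u)$ to images of the children
of~$u$. We claim:
\begin{quote}
If $u$ is roomy and of height $h$, an image of $u$ remains an image of $u$
when fields $h+1,\ldots,H$ of $A_u$ are changed arbitrarily.
\end{quote}
This is clear for a leaf. For an inner node $u$, let $v$ be its leftmost roomy
child; if $u$ is uniform, then $v$ is its first child and $A_v=A_u$. Whether
or not $u$ is uniform, $\op{close}(u)$ carries fields $h+1,\ldots,H$ of $A_v$
to the same fields of $A_u$, and they influence nothing else. By induction
they can be chosen freely in an image of~$v$. This proves the claim.

It follows that $\op{open}(u)$ turns an image of $u$ into images of its
children. Indeed, it reverses $\op{close}(u)$, except that for nonuniform $u$
field $h$ of $A_v$ has been overwritten. This is harmless, as $v$ is roomy and
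of height $h-1$.

Between operations the cells hold an image of every root, and the types of the
roots are kept in a lazy array with default~$\{0\}$. At first all nodes are
uniform of type $\{0\}$, so any memory content is an image.

A \emph{visit} opens the inner nodes of a root-to-leaf path from the top down,
each vector supplying the type of the next node. The cells then hold images of
the leaf and of all nodes that hang off the path. The colors in the leaf are
known from its kind or from its cell, and we may change them by writing a new
bit vector to the cell. Finally the visit goes back up, recomputes each vector
and type, closes each node, and stores the type of the root. By definition,
the result is an image of the root. A visit takes $O(H)$ time, and the vectors
on its path fit in $b=O(w)$ bits.

One visit suffices for \op{color} or \op{setcolor}. For $\op{find}(j,\ell)$,
visit the block of $\ell$ and look for the answer there. Call a node
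\emph{good} if its type meets $\{j,*\}$. If the block has no answer, note the
lowest node on the path with a good child to the right of the path, and return
$\bot$ if there is none. A second visit goes to the leftmost such child and
follows leftmost good children to a block, whose first element of color $j$ is
the answer.

The cells and the left-over elements take exactly $n$ bits. With $q$ segments,
everything else, including the lists of Lemma~\ref{lem:lists}, takes $O(qL)$
bits. We have $q\le n/(bd^H)+2$ and $L=O(b)$, so $qL=O(n/d^H+L)$. If $H=t$,
then $d^H\ge(w/t)^t$, and if $H=L$, then $d^H>n$. The space bound follows in
both cases.
\end{proof}

\end{document}
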